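\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\am}{am}
\DeclareMathOperator{\sgn}{sign}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\spow}[2]{\langle #1\rangle^{#2}}

\begin{document}

\title[Classification of planar $p$-elasticae]{A short proof of the classification of planar $p$-elasticae}
\author{Claude}
\date{Autonomous unpublished manuscript}

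\begin{abstract}
A $p$-elastica is a critical point of the $L^p$-norm of the curvature among curves of prescribed length.
Miura and Yoshizawa classified the planar ones of class $W^{2,p}$ by analyzing a singular or degenerate second-order equation for the curvature.
We give a short proof which does not use this equation: the first variation yields two pointwise identities, and these are solved by separation of variables.
The optimal regularity and the list of closed planar $p$-elasticae follow from the same identities.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The equilibrium shapes of a thin elastic rod in the plane were determined by Euler, and their description by elliptic functions is a classical part of the calculus of variations; see \cite{Lev,Love}.
Replacing the squared curvature in Euler's energy by a power $p\in(1,\infty)$ leads to the \emph{$p$-bending energy}
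\[
\mathcal{B}_p[\gamma]:=\int_\gamma|k|^p\,ds
\]
of a planar curve $\gamma$ with arclength $s$ and signed curvature $k$.
We write $\mathcal{L}[\gamma]$ for the length, and study critical points in the energy space.

\begin{definition}[$p$-Elastica]\label{def:elastica}
An immersed curve $\gamma\in W^{2,p}(0,1;\R^2)$ is a \emph{$p$-elastica} if, for some multiplier $\lambda\in\R$,
\[
\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}(\mathcal{B}_p+\lambda\mathcal{L})[\gamma+\varepsilon\eta]=0
\qquad\text{for all }\eta\in C^\infty_{\rm c}(0,1;\R^2).
\]
\end{definition}

Throughout, we put $p':=\frac{p}{p-1}$ and denote signed powers by
\[
\spow{z}{r}:=|z|^r\sgn z\qquad(z\in\R,\ r>0).
\]
The usual Euler--Lagrange equation then reads
\begin{equation}\label{eq:curvature}
p\big(\spow{k}{p-1}\big)''+(p-1)|k|^pk-\lambda k=0.
\end{equation}
For $p\neq2$ its solutions need not be smooth, and for $p>2$ they need not be determined by their initial data.
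Watanabe \cite{Wat} constructed explicit $p$-elasticae, and discovered for $p>2$ the \emph{flat-core} solutions, in which loops alternate with segments of arbitrary lengths.
The complete classification is due to Miura and Yoshizawa \cite{MY}.
Later work on non-planar $p$-elasticae \cite{GM,Gru} quotes their result, and we know of no other complete proof.

Our aim is to give a much shorter one.
We begin by stating the result, which consists of \cite[Theorems 1.2 and 1.3]{MY} together with their converses.
The $p$-elliptic functions in the statements are those of \cite{MY}, and are recalled in Definition \ref{def:functions}.
The letter $\theta$ stands for the tangential angle, so that $\partial_s\gamma=(\cos\theta,\sin\theta)$ and $k=\partial_s\theta$.

\begin{theorem}[Classification for $p\leq2$]\label{thm:main1}
Let $1<p\leq2$.
An immersed planar $W^{2,p}$-curve is a $p$-elastica if and only if a similarity and a reparametrization bring it into the form $s\mapsto\gamma_*(s+s_0)$, where $s_0\in\R$ and $\gamma_*:\R\to\R^2$ belongs to the following list of unit-speed curves.
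\begin{itemize}
\item \textup{(Case I, linear)} $\gamma_\ell(s)=(s,0)$, with $k_\ell\equiv0$.
\item \textup{(Case II, wavelike)} For $0<q<1$,
\[
\gamma_w(s,q)=\begin{pmatrix}2\E_{1,p}(\am_{1,p}(s,q),q)-s\\ -qp'\spow{\cn_p(s,q)}{p-1}\end{pmatrix},
\]
with $\theta_w=2\arcsin(q\sn_p(s,q))$ and $k_w=2q\cn_p(s,q)$.
\item \textup{(Case III, borderline)}
\[
\gamma_b(s)=\begin{pmatrix}2\tanh_ps-s\\ -p'(\sech_ps)^{p-1}\end{pmatrix},
\]
with $\theta_b=2\am_{1,p}(s,1)=2\am_{2,p}(s,1)$ and $k_b=2\sech_ps$.
\item \textup{(Case IV, orbitlike)} For $0<q<1$,
\[
\gamma_o(s,q)=\frac1{q^2}\begin{pmatrix}2\E_{2,p'}(\am_{2,p}(s,q),q)+(q^2-2)s\\ -p'\dn_p(s,q)^{p-1}\end{pmatrix},
\]
with $\theta_o=2\am_{2,p}(s,q)$ and $k_o=2\dn_p(s,q)$.
\item \textup{(Case V, circular)} $\gamma_c(s)=(\cos s,\sin s)$, with $k_c\equiv1$.
\end{itemize}
\end{theorem}

For unit-speed curves on compact intervals, let $\gamma_1\oplus\gamma_2$ be the unit-speed curve which runs through $\gamma_1$ and then through the translate of $\gamma_2$ issuing from the terminal point of $\gamma_1$.
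Its parameter starts from $0$.

\begin{theorem}[Classification for $p>2$]\label{thm:main2}
For $2<p<\infty$, Theorem \ref{thm:main1} holds with Case III replaced by the following curves, defined on compact intervals.
\begin{itemize}
\item \textup{(Case III', flat-core)} For $N\geq1$, $\sigma_1,\dots,\sigma_N\in\{+,-\}$, and $L_1,\dots,L_N\geq0$,
\[
\gamma_f=\gamma_\ell^{L_1}\oplus\gamma_b^{\sigma_1}\oplus\dots\oplus\gamma_\ell^{L_N}\oplus\gamma_b^{\sigma_N}.
\]
Here the segments are $\gamma_\ell^{L_j}(s)=(-s,0)$, $0\leq s\leq L_j$, and the loops are
\[
\gamma_b^\pm(s)=\begin{pmatrix}2\tanh_ps-s\\ \mp p'(\sech_ps)^{p-1}\end{pmatrix},\qquad|s|\leq\K_p(1),
\]
with $\theta_b^\pm=\pm2\am_{1,p}(s,1)=\pm2\am_{2,p}(s,1)$ and $k_b^\pm=\pm2\sech_ps$.
\end{itemize}
\end{theorem}

The method also shortens the proofs of two further results of \cite{MY}, neither of which is needed for the classification.
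The first combines \cite[Theorems 1.7--1.9]{MY}.
For a unit-speed $p$-elastica on $[0,L]$, whose curvature will turn out to be continuous, let $Z:=\{k=0\}$ and let $\partial Z$ be the boundary of $Z$ relative to $[0,L]$.

\begin{theorem}[Optimal regularity]\label{thm:regularity}
Every unit-speed $p$-elastica $\gamma:[0,L]\to\R^2$ is of class $W^{3,1}$ and is analytic off $\partial Z$.
If $\partial Z\neq\emptyset$, then $\gamma$ is wavelike or flat-core.
Put $\nu:=\frac1{p-1}$ in the first case, $\nu:=\frac2{p-2}$ in the second, and $n:=\lceil\nu\rceil$.
Still assuming $\partial Z\neq\emptyset$, we have:
\begin{itemize}
\item[(i)] If $\nu$ is not an integer and $r\geq1$, then $\gamma\in W^{n+2,r}$ exactly when $r<\frac1{n-\nu}$.
\item[(ii)] If $\nu$ is an integer, then $\gamma\in W^{n+2,\infty}$.
If moreover $\gamma$ is flat-core and $Z$ contains an interval, then $\gamma\notin W^{n+3,1}$.
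\item[(iii)] Let $\gamma$ be wavelike.
If $\nu$ is an odd integer, then $\gamma$ is analytic on $[0,L]$.
If $\nu$ is an even integer and $Z\cap(0,L)\neq\emptyset$, then $\gamma\notin W^{n+3,1}$.
\end{itemize}
\end{theorem}

The second is \cite[Theorem 5.6]{MY}.
A unit-speed curve on $[0,L]$ is \emph{closed} if $\gamma(0)=\gamma(L)$ and $\gamma'(0)=\gamma'(L)$.

\begin{theorem}[Closed $p$-elasticae]\label{thm:closed}
The equation $2\E_{1,p}(q)=\K_{1,p}(q)$ has exactly one root $q^*\in(0,1)$.
Up to similarity, the closed planar $p$-elasticae are the $N$-fold circles and the $N$-fold figure-eights $\gamma_w(s+s_0,q^*)$, $0\leq s\leq4N\K_{1,p}(q^*)$, where $N$ is a positive integer and $s_0\in\R$.
\end{theorem}

Let us compare the two proofs of the classification.
In \cite{MY} one first bounds $k$ by means of special test functions, and derives \eqref{eq:curvature} by approximating the normal field.
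Next one shows that $\spow{k}{p-1}$ is of class $C^2$, verifies that the $p$-elliptic functions solve \eqref{eq:curvature}, and settles uniqueness and non-uniqueness for the Cauchy problem, which is not Lipschitz when $p>2$.
Finally one fits the parameters to arbitrary initial data, and integrates twice to recover the curve.
Only the last computation has a counterpart below (Lemma \ref{lem:profiles}).
We show instead that criticality is equivalent, in suitable coordinates $\gamma=(x,y)$, to
\begin{equation}\label{eq:laws}
(p-1)|k|^p=\lambda+c\cos\theta,\qquad p\spow{k}{p-1}=d-cy,
\end{equation}
with constants $c\geq0$ and $d\in\R$.
Wherever $k\neq0$, the first identity is a separable equation for $\theta$, and the $p$-elliptic integrals of the first kind are its quadratures.
The second identity shows that $k$ is continuous and, if $c>0$, that it vanishes exactly where $\gamma$ meets a fixed line.
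If the curve meets this line transversally, the zeros are isolated and the quadrature continues across them.
If it meets the line tangentially, it may run along the line before leaving again, and this produces the flat cores.

For smooth curves the identities \eqref{eq:laws} are known.
When $p=2$ they are the energy integral in Kirchhoff's pendulum analogy and the balance of moments, and the substitution $\sin\frac\theta2=q\sin\alpha$ used below is the classical one for the pendulum \cite{Lev,Love}.
For smooth curvature energies they appear in L\'opez--P\'ampano \cite[Section 3]{LP}, who use the Killing fields of Langer--Singer \cite{LS}.
The tangential angle serves as the unknown for $\mathcal{B}_p$ in \cite{Wat,OPW,NP}, and the resulting $p$-Laplacian pendulum, including its flat cores, is also studied in \cite{GMN}.
In the Sobolev setting, Gruen--Miura \cite[Section 2]{GM} integrate the fourth-order equation for $\gamma$ once, after bounding the curvature as in \cite{MY}, and then pass to the curvature equation.
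What we add is that both identities can be read off directly from the first variation in $W^{2,p}$, and that together they give the whole classification with no regularity bootstrap and no uniqueness theorem for differential equations.

In Section \ref{sect:EL} we derive \eqref{eq:laws}.
In Section \ref{sect:functions} we recall the $p$-elliptic functions and differentiate the listed curves.
Section \ref{subsect:classification} completes the proof of Theorems \ref{thm:main1} and \ref{thm:main2}.
Theorems \ref{thm:regularity} and \ref{thm:closed} are proved in Sections \ref{subsect:regularity} and \ref{sect:closed}.
The proofs rely only on textbook analysis, and use no result from the papers cited above.

\section{The Euler--Lagrange equations in integrated form}\label{sect:EL}

The energy depends only on the velocity of the curve.
We therefore perturb the velocity, and do so multiplicatively, which separates the variation of its length from that of its direction.

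\begin{proposition}\label{prop:laws}
An immersed curve $\gamma\in W^{2,p}(0,1;\R^2)$ is a $p$-elastica with multiplier $\lambda$ if and only if, after a rotation, \eqref{eq:laws} holds almost everywhere for some $c\geq0$ and $d\in\R$.
\end{proposition}

\begin{proof}
Identify $\R^2$ with $\C$, and let a dot denote the derivative in $t\in(0,1)$.
Write $\dot\gamma=ve^{i\theta}$ with $v,\theta\in W^{1,p}(0,1)$ and $\min v>0$.
Then $ds=v\,dt$ and $k=\dot\theta/v$, so that
\begin{equation}\label{eq:energy}
(\mathcal{B}_p+\lambda\mathcal{L})[\gamma]=\int_0^1\big(|\dot\theta|^pv^{1-p}+\lambda v\big)\,dt.
\end{equation}
Given $\xi\in X:=W^{1,p}_0(0,1;\C)$, write $\xi=\dot\gamma\zeta$ and $\zeta=a+ib$ with $a,b$ real.
Since $W^{1,p}(0,1;\C)$ is an algebra containing $\dot\gamma$ and $1/\dot\gamma$, the map $\xi\mapsto\zeta$ is an isomorphism of $X$.
Replacing $\dot\gamma$ by $\dot\gamma+\varepsilon\xi=\dot\gamma(1+\varepsilon\zeta)$ turns $v$ and $\dot\theta$ into
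\[
v|1+\varepsilon\zeta|\qquad\text{and}\qquad\dot\theta+\operatorname{Im}\frac{\varepsilon\dot\zeta}{1+\varepsilon\zeta},
\]
whose derivatives at $\varepsilon=0$ are $av$ and $\dot b$.
For small $\varepsilon$, the $\varepsilon$-derivative of the integrand in \eqref{eq:energy} is dominated by $C(1+|\dot\theta|+|\dot\zeta|)^p\in L^1$.
Hence the first variation is the bounded real-linear functional
\[
\Lambda(\xi)=\int_0^1\Big(\big(\lambda-(p-1)|k|^p\big)av+p\spow{k}{p-1}\dot b\Big)dt,\qquad\xi\in X.
\]

Definition \ref{def:elastica} says that $\Lambda$ vanishes on all $\xi=\dot\eta$, that is, on the kernel of the map $\xi\mapsto\int_0^1\xi\,dt$ from $C^\infty_{\rm c}(0,1;\C)$ onto $\R^2$.
Equivalently, there is a vector $V\in\R^2$ such that
\[
\Lambda(\xi)+V\cdot\int_0^1\xi\,dt=0
\]
for all $\xi\in C^\infty_{\rm c}(0,1;\C)$, and thus by density for all $\xi\in X$.
Rotate the plane so that $V=(c,0)$ with $c\geq0$.
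We have $\operatorname{Re}\xi=av\cos\theta-b\dot y$, so after an integration by parts the condition becomes
\[
\int_0^1\big(\lambda+c\cos\theta-(p-1)|k|^p\big)av\,dt+\int_0^1\big(p\spow{k}{p-1}+cy\big)\dot b\,dt=0
\]
for all real $a,b\in W^{1,p}_0(0,1)$.
By the fundamental lemma of the calculus of variations and the lemma of du Bois-Reymond, this holds if and only if the first bracket vanishes and the second is constant, almost everywhere.
\end{proof}

By the second identity in \eqref{eq:laws}, $k$ has a continuous representative.
Thus $\theta$ is of class $C^1$, and \eqref{eq:laws} holds everywhere.
From now on curves are parametrized by arclength $s\in[0,L]$, a prime on a function means $d/ds$, and
\[
\phi:=\theta/2.
\]

\begin{corollary}[Normal form]\label{cor:normal}
An immersed planar $W^{2,p}$-curve is a $p$-elastica if and only if either $k$ is constant or, after a rigid motion, there are $\mu,m>0$ such that
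\begin{align}
|\phi'|^p&=\mu(m-\sin^2\phi),\label{eq:A}\tag{A}\\
\mu y&=-p'\spow{\phi'}{p-1}.\label{eq:H}\tag{H}
\end{align}
\end{corollary}

\begin{proof}
The solutions of \eqref{eq:laws} with $c=0$ are the curves of constant curvature.
If $c>0$, a vertical translation gives $d=0$, and the substitution
\begin{equation}\label{eq:parameters}
c=2^{p-1}(p-1)\mu,\qquad\lambda=c(2m-1)
\end{equation}
turns \eqref{eq:laws} into \eqref{eq:A} and \eqref{eq:H}.
Finally, $m\leq0$ would force $k\equiv0$.
\end{proof}

The angle identity \eqref{eq:A} and the height identity \eqref{eq:H} are preserved when we add a multiple of $\pi$ to $\phi$, and under the reflection $(\phi,y)\mapsto(-\phi,-y)$.
A dilation of the curve by a factor $R>0$ replaces $(\mu,m)$ by $(R^{-p}\mu,m)$.
We may therefore give $\mu$ any positive value we like.

\section{$p$-Elliptic functions and the profile curves}\label{sect:functions}

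\subsection{Definitions}

The following functions were introduced in \cite[Section 3]{MY}; the complete integrals go back to \cite{Wat}.

\begin{definition}[$p$-Elliptic integrals and functions]\label{def:functions}
For $q\in[0,1]$ let $D(\alpha):=1-q^2\sin^2\alpha$, and set
\begin{align*}
\F_{1,p}(z,q)&:=\int_0^zD(\alpha)^{-\frac12}|\cos\alpha|^{1-\frac2p}\,d\alpha,&
\F_{2,p}(z,q)&:=\int_0^zD(\alpha)^{-\frac1p}\,d\alpha,\\
\E_{1,p}(z,q)&:=\int_0^zD(\alpha)^{\frac12}|\cos\alpha|^{1-\frac2p}\,d\alpha,&
\E_{2,p}(z,q)&:=\int_0^zD(\alpha)^{\frac1p}\,d\alpha.
\end{align*}
Put $\K_{1,p}(q):=\F_{1,p}(\frac\pi2,q)$ and $\E_{1,p}(q):=\E_{1,p}(\frac\pi2,q)$.
For $q<1$, both $\F_{j,p}(\cdot,q)$ are increasing homeomorphisms of $\R$, since $1-\frac2p>-1$.
For $q=1$ they coincide, and map $(-\frac\pi2,\frac\pi2)$ homeomorphically onto $(-K,K)$, where
\[
K=\K_p(1):=\int_0^{\pi/2}(\cos\alpha)^{-\frac2p}\,d\alpha.
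\]
Note that $K<\infty$ if and only if $p>2$, in which case we include the endpoints of both intervals.
Let $\am_{j,p}(\cdot,q)$ be the inverse of $\F_{j,p}(\cdot,q)$, and define
\[
\sn_p:=\sin\am_{1,p},\qquad\cn_p:=\spow{\cos\am_{1,p}}{2/p},\qquad\dn_p:=D(\am_{2,p})^{1/p}.
\]
Lastly, let $\sech_ps:=\dn_p(s,1)$ for $|s|<K$ and $\sech_ps:=0$ otherwise, and let $\tanh_ps:=\int_0^s(\sech_p\tau)^p\,d\tau$.
\end{definition}

\subsection{The profile curves}

All we need to know about these functions comes from the chain rule.

\begin{lemma}\label{lem:profiles}
The curves in Cases II, III, III', and IV are of class $C^2$, have unit speed, and have the stated angles and curvatures.
They satisfy \eqref{eq:A} and \eqref{eq:H} with $(\mu,m)=(q^{p-2},q^2)$ in Case II, $(\mu,m)=(q^2,q^{-2})$ in Case IV, and $(\mu,m)=(1,1)$ in Cases III and III'.
\end{lemma}

\begin{proof}
For $\gamma_w=(x,y)$, put $\alpha:=\am_{1,p}(s,q)$, $D:=D(\alpha)$, and $\phi:=\arcsin(q\sin\alpha)$.
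Then $\cos\phi=D^{1/2}$ and $y=-qp'\spow{\cos\alpha}{2-2/p}$.
Off the discrete set $\{\cos\alpha=0\}$ we have $\alpha'=D^{1/2}|\cos\alpha|^{2/p-1}$, whence
\[
x'=2D-1=\cos2\phi,\qquad y'=2qD^{1/2}\sin\alpha=\sin2\phi,\qquad\phi'=q\spow{\cos\alpha}{2/p}.
\]
These equations extend to $\R$, because $x,y,\phi$ and the right-hand sides are continuous.
The last one gives $|\phi'|^p=q^{p-2}(q^2-\sin^2\phi)$ and $q^{p-2}y=-p'\spow{\phi'}{p-1}$.

For $\gamma_o=(x,y)$, put $\phi:=\am_{2,p}(s,q)$ and $D:=D(\phi)$.
Then $\phi'=D^{1/p}$ and $q^2y=-p'D^{1/p'}$, which give \eqref{eq:A} and \eqref{eq:H}.
Since $D'=-q^2D^{1/p}\sin2\phi$, we also get
\[
x'=q^{-2}(2D+q^2-2)=\cos2\phi,\qquad y'=\sin2\phi.
\]
With $q=1$ and $|s|<K$ we have $(\tanh_p)'=D$, so the same computation applies to $\gamma_b$ and $\gamma_b^+$, and by reflection to $\gamma_b^-$.
If $p>2$, then by continuity each loop has $y=0$, $k=0$, and tangent $(-1,0)$ at both ends.
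Hence $\gamma_f$ is of class $C^2$ and its pieces are only translated horizontally.
On its segments $y=\phi'=\cos\phi=0$, so \eqref{eq:A} and \eqref{eq:H} hold there as well.
\end{proof}

\section{Classification and regularity}\label{sect:main}

\subsection{Classification}\label{subsect:classification}

It remains to separate variables in \eqref{eq:A}.

\begin{proof}[Proof of Theorems \ref{thm:main1} and \ref{thm:main2}]
By Corollary \ref{cor:normal} and Lemma \ref{lem:profiles}, every compact arc of a listed curve is a $p$-elastica, and so are its images under similarities.
Conversely, let $\gamma:[0,L]\to\R^2$ be a unit-speed $p$-elastica.
If $k$ is constant, we are in Case I or V.
Otherwise we may assume \eqref{eq:A} and \eqref{eq:H}.
As the tangential angle determines a unit-speed curve up to translation, by Lemma \ref{lem:profiles} we only have to identify $\phi$ modulo $\pi$.

\smallskip
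\textbf{Case II} ($m<1$)\textbf{.}
Write $m=q^2$ with $0<q<1$, and dilate so that $\mu=q^{p-2}$.
Then \eqref{eq:A} reads
\[
|\phi'/q|^p+(q^{-1}\sin\phi)^2=1.
\]
In particular $|\sin\phi|\leq q<1$, so we may assume $|\phi|<\frac\pi2$.
The continuous path $(\spow{\phi'/q}{p/2},q^{-1}\sin\phi)$ lies on the unit circle, and hence has a continuous polar angle $\alpha:[0,L]\to\R$.
Thus
\[
\sin\phi=q\sin\alpha,\qquad\phi'=q\spow{\cos\alpha}{2/p}.
\]
Wherever $k\neq0$ we have $\cos\alpha\neq0$, so the first relation shows that $\alpha$ is $C^1$ there, with $q\alpha'\cos\alpha=\phi'\cos\phi$.
By the second relation, $\alpha'=D(\alpha)^{1/2}|\cos\alpha|^{2/p-1}$, that is,
\[
\frac{d}{ds}\F_{1,p}(\alpha,q)=1\qquad\text{wherever }k\neq0.
\]
By \eqref{eq:H}, the zeros of $k$ are those of $y$.
At each of them $\sin^2\phi=q^2$ by \eqref{eq:A}, so $y'=\sin2\phi\neq0$.
Hence there are only finitely many, and the continuous function $\F_{1,p}(\alpha,q)-s$ equals a single constant $s_0$ on $[0,L]$.
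Therefore $\phi=\arcsin(q\sn_p(s+s_0,q))$.

\smallskip
\textbf{Cases III and III'} ($m=1$)\textbf{.}
Dilate so that $\mu=1$.
Then \eqref{eq:A} reads $|\phi'|=|\cos\phi|^{2/p}$.
Let $J$ be a component of the nonempty, relatively open set $\{k\neq0\}=\{\cos\phi\neq0\}\subset[0,L]$.
On $J$ the derivative $\phi'$ has a fixed sign $\sigma$, and $|\phi-j\pi|<\frac\pi2$ for a fixed integer $j$.
Hence $\F_{2,p}(\sigma(\phi-j\pi),1)$ has derivative $1$, so it equals $s-s_J$ for some $s_J\in\R$.
It follows that $J\subset I:=[0,L]\cap(s_J-K,s_J+K)$ and
\[
\phi=j\pi+\sigma\am_{2,p}(s-s_J,1),\qquad|k|=2\sech_p(s-s_J)\qquad\text{on }J.
\]
By continuity $k\neq0$ on $\overline J\cap I$.
So $J$ is both open and closed in the interval $I$, and $J=I$.

If $p\leq2$, then $K=\infty$ and $J=[0,L]$.
After a reflection $\sigma=+$, and we are in Case III.

If $p>2$, then every component containing neither $0$ nor $L$ has length $2K$ and carries a full loop $\gamma_b^\pm$.
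In particular there are finitely many components.
The rest of $[0,L]$ consists of finitely many closed intervals, possibly points, on which $\cos\phi=0$, that is, $\gamma'=(-1,0)$.
Extend $\gamma$ by completing any loop cut off at $0$ or $L$, and by attaching one more loop if it ends with a segment.
The extended curve is a translate of some $\gamma_f$, and we are in Case III'.

\smallskip
\textbf{Case IV} ($m>1$)\textbf{.}
Write $m=q^{-2}$ with $0<q<1$, and dilate so that $\mu=q^2$.
Then \eqref{eq:A} reads $|\phi'|=D(\phi)^{1/p}>0$, and after a reflection $\phi'>0$ on $[0,L]$.
Thus $\F_{2,p}(\phi,q)$ has derivative $1$, and $\phi=\am_{2,p}(s+s_0,q)$ for some $s_0\in\R$.
\end{proof}

\begin{remark}[The multiplier]
Suppose that $k$ is not constant.
By \eqref{eq:parameters}, $\lambda$ has the sign of $2m-1$.
So $\lambda<0$ and $\lambda=0$ correspond to the wavelike curves with $q<1/\sqrt2$ and $q=1/\sqrt2$, respectively, as in \cite[Remark 1.6]{MY}.
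The energy level $D_0$ which separates the cases in \cite[Theorem 4.1]{MY} equals $c^2-\lambda^2=4c^2m(1-m)$.
\end{remark}

\subsection{Regularity}\label{subsect:regularity}

Let $\gamma$ have nonconstant curvature and satisfy \eqref{eq:A} and \eqref{eq:H} with $\mu=1$.
We have just seen that $\partial Z$ is finite, and that $Z$ is empty unless $m<1$, or $m=1$ and $p>2$.
On each side of a point $s_*\in\partial Z$ within $[0,L]$, the curvature near $s_*$ is either identically zero or nowhere zero.
In the latter case we call the side \emph{curved}.
The following expansion is analogous to the known ones for the one-dimensional $p$-Laplacian, cf.\ \cite{PU}.

\begin{lemma}\label{lem:expansion}
Let $s_*\in\partial Z$, and let $\nu$ be as in Theorem \ref{thm:regularity}.
There is a function $G$, analytic near $0$ with $G(0)>0$, such that on every curved side of $s_*$,
\[
|k(s)|=\tau^\nu G(\tau^{p\nu})\qquad\text{for small }\tau:=|s-s_*|.
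\]
\end{lemma}

\begin{proof}
The $C^1$-function $u:=m-\sin^2\phi=|\phi'|^p$ vanishes at $s_*$ and satisfies $|u'|=2u^{1/p}\sqrt{(m-u)(1-m+u)}$.
On a curved side it therefore increases with $\tau$ for small $\tau$, and
\[
\tau=\int_0^u\frac{dz}{2z^{1/p}\sqrt{(m-z)(1-m+z)}}.
\]
Near $0$ the integrand is $z^{\rho-1}$ times a positive analytic function, where $\rho=1-\frac1p$ if $m<1$ and $\rho=\frac12-\frac1p$ if $m=1$.
In both cases $\rho=\frac1{p\nu}$.
Termwise integration gives $\tau=u^\rho H(u)$ with $H$ analytic and $H(0)>0$, that is, $\tau^{p\nu}=uH(u)^{p\nu}$.
By the analytic inverse function theorem, $u=\tau^{p\nu}\tilde H(\tau^{p\nu})$ with $\tilde H$ analytic and $\tilde H(0)>0$.
Since $|k|=2u^{1/p}$, we may take $G:=2\tilde H^{1/p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regularity}]
If $k$ is constant, then $\gamma$ is analytic and $\partial Z=\emptyset$, so we may work in the above setting.
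Off $Z$, \eqref{eq:A} shows that $\phi$ is locally the inverse of an analytic function with nonzero derivative.
In the interior of $Z$ the curve is straight.
Thus $\gamma$ is analytic off $\partial Z$, and we may assume $\partial Z\neq\emptyset$.
Since $\gamma'=e^{i\theta}$ and $\theta'=k$, we have $\gamma\in W^{j+2,r}$ if and only if $k\in W^{j,r}$, for any $j\geq0$ and $r\in[1,\infty]$.

By induction on $j$,
\[
\frac{d^j}{d\tau^j}\big(\tau^\nu G(\tau^{p\nu})\big)=\tau^{\nu-j}G_j(\tau^{p\nu}),\qquad G_j(0)=\nu(\nu-1)\cdots(\nu-j+1)G(0),
\]
with $G_j$ analytic near $0$.
As $n-1<\nu\leq n$, the derivatives of $k$ of order less than $n$ tend to zero at $\partial Z$.
On every curved side, $|k^{(n)}|$ is comparable to the integrable function $\tau^{\nu-n}$.
Hence $k\in W^{n,1}\subset W^{1,1}$, and (i) follows.

Now let $\nu=n$.
Then $k^{(n)}$ is bounded and has a nonzero limit from every curved side.
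If $Z$ contains an interval, some interior point has one straight and one curved side.
There $k^{(n)}$ jumps, so $k\notin W^{n+1,1}$.
This proves (ii).
In the wavelike case, $k$ changes sign together with $y$, and $p\nu=n+1$.
Therefore
\[
k(s)=\pm\spow{s-s_*}{n}\,G(|s-s_*|^{n+1})\qquad\text{near each }s_*\in Z.
\]
For odd $n$ this function is analytic, while for even $n$ its $n$-th derivative jumps at $s_*$ if $s_*\in(0,L)$.
This proves (iii).
\end{proof}

\section{Closed $p$-elasticae}\label{sect:closed}

The orbitlike, borderline, and flat-core curves can be excluded together, because in all three cases the center of curvature moves monotonically to the left.
The monotonicity used in the wavelike case is a variant of \cite[Lemma 2]{Wat}.

\begin{proof}[Proof of Theorem \ref{thm:closed}]
The closed curves of constant curvature are the $N$-fold circles.
So let $k$ be nonconstant, and assume \eqref{eq:A} and \eqref{eq:H}.

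\smallskip
\textbf{Case II} ($m<1$)\textbf{.}
We may take $\gamma=\gamma_w(\cdot+s_0,q)$.
Put $\alpha:=\am_{1,p}(\cdot+s_0,q)$.
Since $|\theta_w|<\pi$, the pair $(y,\gamma')$ has the same value at $0$ and $L$ if and only if $(\cos\alpha,\sin\alpha)$ does.
This means that $\alpha(L)-\alpha(0)=2\pi N$, or equivalently $L=4N\K_{1,p}(q)$, for an integer $N\geq1$.
In that case $x(L)-x(0)=4NQ(q)$, where
\[
Q(q):=2\E_{1,p}(q)-\K_{1,p}(q)=\int_0^{\pi/2}\big(2D(\beta)^{\frac12}-D(\beta)^{-\frac12}\big)(\cos\beta)^{1-\frac2p}\,d\beta.
\]
The function $Q$ is continuous on $[0,1)$, and $Q(0)>0$.
It is strictly decreasing because the integrand is strictly decreasing in $q$.
By monotone convergence,
\[
\lim_{q\uparrow1}Q(q)=\int_0^{\pi/2}\frac{\cos2\beta}{(\cos\beta)^{2/p}}\,d\beta
=\int_0^{\pi/4}\big((\cos\beta)^{-\frac2p}-(\sin\beta)^{-\frac2p}\big)\cos2\beta\,d\beta,
\]
which lies in $[-\infty,0)$.
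Thus $Q$ has exactly one zero $q^*$, and the closed wavelike curves are as stated.

\smallskip
\textbf{Cases III, III', and IV} ($m\geq1$)\textbf{.}
Take $\mu=1$, and put $g:=k^{-1}\sin\theta$ off $Z$ and $g:=0$ on $Z$.
This function is continuous: if $Z\neq\emptyset$, then $m=1$, $p>2$, and $|g|\leq|\cos\phi|^{1-2/p}$.
Off $Z$, differentiating \eqref{eq:A} gives $p\phi''=-|\phi'|^{2-p}\sin\theta$, and so
\[
(x-g)'=-\frac{\sin^2\theta}{2p|\phi'|^p}.
\]
In the interior of $Z$ we have $(x-g)'=-1$.
Since $\partial Z$ is finite and $\theta$ is not constant, $x-g$ is nonincreasing and not constant.
But if $\gamma$ were closed, \eqref{eq:H} would give $k(0)=k(L)$, and $x-g$ would take the same value at $0$ and $L$.
Hence $\gamma$ is not closed.
\end{proof}

\end{document}
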